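\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZA}{\mathcal{Z}(\mathcal{A})}
\newcommand{\OA}{\mathcal{O}(\mathcal{A})}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\mathbf{Vect}}

\title{A Trace Argument for the Symmetric Tensor Product on the Drinfeld Centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wasserman's theorem that the Drinfeld centre of a
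symmetric fusion category carries a second, symmetric, monoidal structure. The
product is defined by an idempotent. By evaluating one double partial trace in
its two possible orders, we show that this idempotent cuts out the largest
quotient on which the half-braidings of the two factors agree. Coherence then
follows by cancelling epimorphisms. The proof uses no string diagram relations,
Hopf algebras or Tannaka duality. We also recover the description of the product
by equivariant vector bundles, for groups and super-groups at once.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\A$ be a symmetric fusion category over $\mathbb{C}$, and $\ZA$ its Drinfeld
centre. For $\A=\Rep(G)$, the objects of $\ZA$ are equivariant vector bundles on
the finite group $G$, and these can be multiplied fibre by fibre. Wasserman
\cite{W} found an intrinsic version
\[
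\otimes_s\colon \ZA\boxtimes\ZA\to\ZA
\]
of this operation, and proved that it is a symmetric monoidal structure. Our aim
is to simplify the proof, keeping the same product, unit and constraints.

Two approaches to the theorem are known. In \cite{W} the axioms are checked with
string diagrams, through three relations called cloaking, slicing and snapping.
Tham \cite{T} extends the construction to premodular categories, also by diagrams,
starting from the sliding lemma. The other approach uses the coend
$L=\bigoplus_i i\otimes i^*$. This is a commutative Hopf algebra \cite[\S8]{D}
whose modules form $\ZA$ (see \cite[\S2.2]{ES}), so one can tensor over it.
Ben-Zvi, Brochier and Jordan \cite{BBJ} study this product for braided categories.
Johnson-Freyd and Reutter \cite[\S2]{JR} treat it on the centre of a braided
fusion category, and observe that separability of $L$ lets one compute it by
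splitting idempotents. To reach Wasserman's theorem this way one constructs the
algebra, identifies its modules, and invokes the monoidal structure on modules.
One must then still recognise his idempotent as the action of a separability
idempotent of $L$, by a handle slide or by the theory of integrals.

We work directly with the half-braidings. Once the symmetry of $\A$ is suppressed,
the half-braidings of $z$ and $z'$ become automorphisms $\beta_a$ and $\beta'_a$
of the same object $a\otimes z\otimes z'$, and Wasserman's idempotent becomes
\[
\Pi_{z,z'}=\sum_i\frac{d_i}{D}\tr_i\bigl(\beta_i\beta_i'^{-1}\bigr).
\]
Exchanging two partial traces gives $\Pi_{z,z'}\beta_a=\Pi_{z,z'}\beta'_a$ (Lemma
\ref{balancing}), and this is the only computation with $\Pi_{z,z'}$ that the
theorem needs. It yields idempotency and a universal property together. The
universal property supplies the associators, the symmetry and the unitors, along
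with their coherence. We never put an algebra structure on $L$, and none of the
diagrammatic relations above is assumed.

Several ideas are borrowed. The equality in Lemma \ref{balancing} is a form of
Wasserman's cloaking relation. Lemma \ref{erasing} is the semisimple case of the
chromatic identity of Costantino, Geer, Patureau-Mirand and Virelizier, who use
that identity to prove a sliding property \cite[Lemma 2.8]{CGPV}. Averaging twice
and exchanging the averages is the classical way to compare left and right Haar
measures. Viewing the product as a universal quotient is the idea behind the
relative tensor product in \cite{BBJ,JR}, and Lemma \ref{unit} is modelled on the
usual proof that $L\otimes_LM\cong M$. What we add is the short direct argument
that these ideas give in the symmetric case.

The paper is organised as follows. Section \ref{prelim} sets up notation. Section
\ref{main} treats the idempotent, then the product on objects, and then the product
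on morphisms, and ends with the main result:

\begin{thma}[Theorem \ref{mainthm}]
The product $\otimes_s$ and the object $\I_s$ make $\ZA$ a symmetric monoidal
category.
\end{thma}

In Section \ref{tannaka} we deduce the two comparison theorems of \cite{W} from a
single calculation. The Tannakian case is $\omega=1$.

\begin{thma}[Theorem \ref{fibrethm}]
For a finite group $G$ and a central element $\omega$ with $\omega^2=1$, the
standard equivalence
$(\Vect_G[G],\otimes_f^\omega)\to(\mathcal{Z}(\Rep(G,\omega)),\otimes_s)$ is
symmetric monoidal.
\end{thma}

\section{Preliminaries}\label{prelim}

\subsection{Fusion Categories}

We write $\I$ for the unit of $\A$ and $\OA$ for a set of representatives of its
simple objects. Sums over $i$, $j$ or $k$ run over $\OA$. As $\A$ is semisimple,
idempotents split, and a natural transformation between linear functors on $\A$
amounts to an arbitrary choice of components at $\OA$.

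\subsection{Notation}

\subsubsection{Suppressing the Symmetry}

By Mac Lane's coherence theorem, a tensor product of labelled factors in $\A$ is
independent of their order and bracketing, up to canonical isomorphism. We
suppress these isomorphisms. Juxtaposition of objects means the tensor product of
$\A$, and juxtaposition of morphisms always means composition. Different letters
label different factors, even if they stand for the same object. A morphism defined
on some of the factors is tacitly tensored with the identity of the others. In
particular, \emph{morphisms involving disjoint sets of factors commute}. A split
epimorphism stays split when factors are added, so it can always be cancelled on
the right.

\subsubsection{Partial Traces and Dimensions}

Let $\ev\colon aa^*\to\I$ and $\coev\colon\I\to a^*a$ be the duality morphisms.
The partial trace of $f\colon ax\to ay$ is
\[
\tr_a(f)=\ev\,f\,\coev\colon x\to y.
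\]
Morphisms that do not involve $a$ can be moved out of $\tr_a$, and
$\tr_a\tr_b=\tr_{ab}=\tr_b\tr_a$. Put $d_a=\tr_a(\id_a)$, so that $d_{a^*}=d_a$,
and $D=\sum_id_i^2$. We use the standard facts that $d_i\neq0$ for simple $i$
\cite[Proposition 4.8.4]{EGNO} and that $D\ne0$ \cite[Theorem 2.3]{ENO}. Taking
traces with respect to another ribbon structure multiplies $d_i$ and $\tr_i$ by
the same sign. This changes neither $d_i\tr_i$ nor $D$.

\subsection{The Drinfeld Centre}

In our notation, an object of $\ZA$ is an object $z$ of $\A$ with a
\emph{half-braiding}: a family of automorphisms $\beta_a$ of $az$, natural in
$a\in\A$, such that
\begin{equation}\label{half}
\beta_\I=\id,\qquad \beta_{ab}=\beta_a\beta_b .
\end{equation}
A morphism in $\ZA$ is a morphism in $\A$ that intertwines the half-braidings. We
write $\beta,\beta',\beta''$ for the half-braidings of $z,z',z''$, and $\beta^w$
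for that of any other object $w$.

Naturality with respect to the symmetry $ab\to ba$ gives
\begin{equation}\label{commute}
\beta_a\beta_b=\beta_b\beta_a .
\end{equation}
Naturality with respect to $\coev$ gives $\beta_a\beta_{a^*}\coev=\coev$. By
duality, $\beta_{a^*}\coev=h\,\coev$ for some $h\in\End(az)$, and then
$\beta_ah=\id$. Since $\End(az)$ is finite-dimensional, any natural family of
endomorphisms satisfying \eqref{half} is therefore invertible, with
\begin{equation}\label{inverse}
\beta_{a^*}\coev=\beta_a^{-1}\coev .
\end{equation}

\section{The Symmetric Tensor Product}\label{main}

\subsection{The Idempotent}

\subsubsection{Definition}

For $z,z'\in\ZA$, define an endomorphism of $zz'$ by
\begin{equation}\label{Pi}
\Pi=\Pi_{z,z'}=\sum_i\frac{d_i}{D}\tr_i\bigl(\beta_i\beta_i'^{-1}\bigr).
\end{equation}
This is the morphism drawn in \cite{W} as a ring around $z$ and $z'$. Indeed, when
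the ring is coloured by $i$, one arc crosses $z$ by $\beta_i$, the other crosses
$z'$ by $\beta'_{i^*}$, and the two remaining crossings are symmetries. Its value
is $\ev\,\beta_i\beta'_{i^*}\coev$, which equals $\tr_i(\beta_i\beta_i'^{-1})$ by
\eqref{inverse}.

Now $\beta_a$ commutes with $\beta_i$ by \eqref{commute}, and with $\beta'_i$
because they involve disjoint factors. So $\beta_a$ commutes with $\Pi$, and
likewise $\beta'_a$ commutes with $\Pi$.

\subsubsection{Erasing and Balancing}

For $b\in\A$, let $e_b\in\End(b)$ be the projection onto the $\I$-isotypic
summand. It is natural in $b$, and its trace is $\dim\A(\I,b)$.

\begin{lem}[Erasing]\label{erasing}
For every $b\in\A$ we have $\sum_kd_k\tr_k(e_{bk})=\id_b$.
\end{lem}

\begin{proof}
Both sides are natural in $b$, so we may take $b$ simple. Then both sides are
scalars. Their traces are $\sum_kd_k\dim\A(\I,bk)=d_{b^*}$ and $d_b$, which are
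equal and non-zero.
\end{proof}

\begin{lem}[Balancing]\label{balancing}
For every $a\in\A$ we have $\Pi\beta_a=\Pi\beta'_a$.
\end{lem}

\begin{proof}
Write $e=e_{aik}$. It factors through a sum of copies of $\I$, so naturality and
\eqref{half} give $e\beta_a\beta_i\beta_k=e=e\beta'_a\beta'_k\beta'_i$. As
$\beta_k$ and $\beta'_i$ commute, we get the following identity on $aikzz'$:
\[
e\,\beta_a\,\beta_i\beta_i'^{-1}
\;=\;e\,\beta_k^{-1}\beta_i'^{-1}
\;=\;e\,\beta'_a\,\beta'_k\beta_k^{-1}.
\]
Apply $\frac1D\sum_{i,k}d_id_k\tr_i\tr_k$. On the left, only $e$ involves $k$, so
the sum over $k$ erases $e$ by Lemma \ref{erasing}. On the right, only $e$ involves
$i$, so the sum over $i$ erases it. What remains is
\[
\beta_a\,\Pi_{z,z'}=\beta'_a\,\Pi_{z',z}.
\]
The case $a=\I$ shows that $\Pi_{z',z}=\Pi_{z,z'}$. Since $\Pi$ commutes with
$\beta_a$ and $\beta'_a$, the lemma follows.
\end{proof}

\subsubsection{The Universal Property}

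Let $x,y\in\A$. Call a morphism $f\colon zz'x\to y$ of $\A$ \emph{balanced} (in $z$
and $z'$) if $f\beta_a=f\beta'_a$ for all $a\in\A$.

\begin{prop}\label{universal}
The morphism $\Pi$ is idempotent. Split it as $\Pi=\iota p$ with $p\iota=\id$. Then
$p$ is balanced, and every balanced $f\colon zz'x\to y$ factors uniquely through
$p$.
\end{prop}

\begin{proof}
If $f$ is balanced, then $f\beta_i\beta_i'^{-1}=f\otimes\id_i$, and so
\[
f\Pi=\sum_i\frac{d_i}{D}\tr_i\bigl(f\beta_i\beta_i'^{-1}\bigr)
=\sum_i\frac{d_i^2}{D}f=f.
\]
By Lemma \ref{balancing} this applies to $f=\Pi$, giving $\Pi^2=\Pi$. The same
lemma shows that $p=p\Pi$ is balanced. Finally, a balanced $f$ equals $(f\iota)p$,
and the factorisation is unique because $p$ is a split epimorphism.
\end{proof}

\subsection{The Product on Objects}

\subsubsection{Definition}

\begin{df}[\cite{W}]
The object $z\otimes_sz'$ of $\ZA$ is the image of $\Pi_{z,z'}$ in $\A$, with
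half-braiding $p\beta_a\iota$.
\end{df}

Since $\beta_a$ commutes with $\Pi$, this family is the restriction of $\beta_a$ to
a direct summand of $zz'$. So it is a half-braiding, and
\begin{equation}\label{p}
\beta_a^{z\otimes_sz'}p=p\beta_a=p\beta'_a .
\end{equation}

\subsubsection{Symmetry and Associativity}

Let $w$ be a $\otimes_s$-product of labelled objects $z_1,\dots,z_n$, each used
once, in any order and bracketing. Composing the projections $p$ gives a split
epimorphism $q_w\colon z_1\cdots z_n\to w$ in $\A$. By \eqref{p} and induction,
\begin{equation}\label{q}
\beta^w_a\,q_w=q_w\,\beta_a^{z_m}\qquad(1\le m\le n).
\end{equation}
Given two such products, call a morphism $c\colon w\to w'$ of $\A$ \emph{canonical}
if $cq_w=q_{w'}$. There is at most one, and composites of canonical morphisms are
canonical. A canonical morphism lies in $\ZA$, because \eqref{q} gives
$c\beta^w_aq_w=q_{w'}\beta^{z_1}_a=\beta^{w'}_acq_w$.

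\begin{lem}\label{constraints}
There are canonical isomorphisms
\[
\sigma\colon z\otimes_sz'\to z'\otimes_sz,\qquad
\alpha\colon(z\otimes_sz')\otimes_sz''\to z\otimes_s(z'\otimes_sz'').
\]
\end{lem}

\begin{proof}
It suffices to find canonical morphisms in both directions, as uniqueness makes
them mutually inverse. For $\sigma$, both projections are balanced in $z$ and $z'$,
so each factors through the other.

For $\alpha$, call the source $w$ and the target $w'$. By \eqref{q}, $q_{w'}$ is
balanced in $z$ and $z'$, so $q_{w'}=fp$ for some
$f\colon(z\otimes_sz')z''\to w'$. Then
\[
f\beta_a^{z\otimes_sz'}p=q_{w'}\beta_a=q_{w'}\beta''_a=f\beta''_a\,p .
\]
Hence $f$ is balanced in $z\otimes_sz'$ and $z''$, and $q_{w'}$ factors through
$q_w$. Exchanging the roles of $z$ and $z''$ gives the other direction.
\end{proof}

\subsubsection{Unit}

The underlying object of the unit is $\I_s=\bigoplus_iii^*$. Let
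$u_b\colon b\to\I_s\,b$ be the natural family whose component at a simple $i$ is
\[
i\xrightarrow{\ \id\otimes\coev\ }(ii^*)\,i\subset\I_s\,i .
\]
For $x,y\in\A$, the map $f\mapsto(fu_b)_b$ is a bijection
\begin{equation}\label{coend}
\A(\I_s\,x,y)\;\cong\;\{\text{families }bx\to by\text{ natural in }b\},
\end{equation}
since on components at $\OA$ it is the duality isomorphism
$\prod_i\A(ii^*x,y)\cong\prod_i\A(ix,iy)$. In particular, a morphism out of
$\I_s\,x$ is determined by its composites with the $u_b$.

Using \eqref{coend}, define $\gamma_a\in\End(a\,\I_s)$ by
\[
\gamma_au_b=u_{ab}.
\]
This is natural in $a$ because $u$ is natural. Also $\gamma_\I=\id$ and
$\gamma_a\gamma_{a'}u_b=u_{aa'b}=\gamma_{aa'}u_b$. So $\gamma$ is a half-braiding,
and we equip $\I_s$ with it. Put $\eta=u_\I\colon\I\to\I_s$, so that
$u_b=\gamma_b\eta$.

\begin{lem}\label{unit}
For every $z\in\ZA$, the morphism $p\eta\colon z\to\I_s\otimes_sz$ is an
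isomorphism in $\ZA$.
\end{lem}

\begin{proof}
It lies in $\ZA$ by \eqref{p}, since $\eta$ commutes with $\beta_a$. Using
\eqref{coend}, define $\ell\colon\I_s\,z\to z$ by $\ell u_b=\beta_b$. Then
\[
\ell\gamma_au_b=\ell u_{ab}=\beta_b\beta_a=\ell u_b\beta_a=\ell\beta_au_b,
\]
so $\ell$ is balanced and $\ell=\lambda p$ for some $\lambda$. On the one hand,
$\lambda p\eta=\ell u_\I=\id$. On the other hand, as $p$ is balanced,
\[
(p\eta\lambda)\,pu_b=p\eta\beta_b=p\beta_b\eta=p\gamma_b\eta=pu_b .
\]
Cancelling the $u_b$ and then $p$ gives $p\eta\lambda=\id$.
\end{proof}

We take this inverse $\lambda$ as the left unitor, and $\rho=\lambda\sigma$ as the
right unitor. Thus $\lambda^{-1}$ and $\rho^{-1}$ both insert $\eta$ and then
project.

\subsection{The Product as a Functor}

\subsubsection{Definition on Morphisms}

Let $f\colon z\to y$ and $g\colon z'\to y'$ be morphisms in $\ZA$. By \eqref{p},
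$p(f\otimes g)$ is balanced. So there is a unique $f\otimes_sg$ with
\begin{equation}\label{mor}
(f\otimes_sg)\,p=p\,(f\otimes g).
\end{equation}
It lies in $\ZA$, because $p$ and $f\otimes g$ intertwine the half-braidings coming
from the first factor, and $p$ can be cancelled. By uniqueness, $\otimes_s$ is
bilinear and preserves identities and composites. It therefore defines a functor
$\ZA\boxtimes\ZA\to\ZA$.

\subsubsection{The Symmetric Monoidal Structure}

\begin{thm}\label{mainthm}
The product $\otimes_s$ and the object $\I_s$, with the constraints
$\alpha,\lambda,\rho,\sigma$, make $\ZA$ a symmetric monoidal category.
\end{thm}

\begin{proof}
\emph{Naturality.} Precompose a naturality square for $\alpha$ or $\sigma$ with the
epimorphism $q$ onto its source. By \eqref{mor}, both paths become the tensor
product in $\A$ of the given morphisms, followed by the epimorphism $q$ onto the
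target. So the square commutes. Equation \eqref{mor} also shows that $p\eta$ is
natural, and hence so are $\lambda$ and $\rho$.

\emph{Pentagon, hexagons and $\sigma^2=\id$.} The morphisms $\alpha$ and $\sigma$
remain canonical when their arguments are themselves products. By \eqref{mor},
$\otimes_s$-products of canonical morphisms are canonical. So each of these axioms
equates two canonical morphisms with the same source and target, and holds by
uniqueness.

\emph{Triangle.} Let $w=(z\otimes_s\I_s)\otimes_sz'$ and
$w'=z\otimes_s(\I_s\otimes_sz')$. By \eqref{mor}, we have
\[
\alpha\,(\rho^{-1}\otimes_s\id)\,p=\alpha\,q_w\,\eta=q_{w'}\,\eta
=(\id\otimes_s\lambda^{-1})\,p
\]
as morphisms $zz'\to w'$. Cancelling $p$ gives the triangle axiom.
\end{proof}

\begin{rmk}
These are exactly the data of \cite{W}. Composing our defining equations with the
sections $\iota$ gives
\[
f\otimes_sg=p(f\otimes g)\iota,\qquad
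\sigma=p_{z',z}\,\iota_{z,z'},\qquad
\alpha=p\,(\id\otimes p)(\iota\otimes\id)\,\iota,
\]
with the constraints of $\A$ suppressed, and these are the formulas used there. For
the unit, write $\id_{ai}=\sum_{j,\phi}\phi^t\phi$ with $\phi\colon ai\to j$ and
$\phi^t\colon j\to ai$. Naturality of $u$ gives
$\gamma_au_i=\sum_{j,\phi}\phi^tu_j\phi$. Dualising the outgoing factor $i$ turns
this into Wasserman's half-braiding $\sum_{j,\phi}\phi\otimes\phi^*$, where
$\phi^*\colon i^*\to j^*a$ is the mate of $\phi^t$. Finally, $\ell$ equals
$\ev\,\beta_i$ on the summand $ii^*z$, so $\lambda=\ell\iota$ and
$\rho=\lambda\sigma$ are his unitors.
\end{rmk}

\section{The Product under Tannaka Duality}\label{tannaka}

\subsection{Equivariant Vector Bundles}

Let $G$ be a finite group and $\omega\in G$ a central element with $\omega^2=1$. Let
$\A=\Rep(G,\omega)$ be the category of finite-dimensional representations of $G$,
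with parity given by the action of $\omega$, and with the symmetry of super vector
spaces. An object of $\Vect_G[G]$ is a representation $V$ with a decomposition
$V=\bigoplus_gV_g$ such that $hV_g=V_{hgh^{-1}}$. We use the standard fact
(\cite[\S3.2]{BK}, \cite[\S2.3]{ES}) that the half-braidings
\begin{equation}\label{standard}
a\otimes V\to V\otimes a,\qquad x\otimes v\mapsto v\otimes gx\quad(v\in V_g)
\end{equation}
define an equivalence $\Vect_G[G]\to\ZA$. This fact involves only the monoidal
structure of $\A$, so it holds for every $\omega$.

Each bundle is the sum of an even and an odd bundle. For homogeneous $V$ and $W$, of
parities $|V|$ and $|W|$, Wasserman's fibrewise product is
\[
(V\otimes_f^\omega W)_g=V_{\omega^{|W|}g}\otimes W_{\omega^{|V|}g}.
\]
It is extended additively, and given the associator and symmetry of super vector
spaces. For $\omega=1$ it is the ordinary tensor product of bundles.

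\subsection{The Comparison}

\begin{thm}\label{fibrethm}
The equivalence \eqref{standard} from $(\Vect_G[G],\otimes_f^\omega)$ to
$(\ZA,\otimes_s)$ is symmetric monoidal.
\end{thm}

\begin{proof}
We may work with homogeneous bundles. Put $V^g=V_{\omega^{|V|}g}$. Suppressing the
symmetry in \eqref{standard} introduces the sign $(-1)^{|x||V|}$, which is the
action of $\omega^{|V|}$ on $x$. So on $a\otimes V^g$, the automorphism $\beta_a$ is
the action of $g$ on $a$. Let $\chi_i$ be the ordinary character of $i$. The parity
signs in $d_i$ and $\tr_i$ cancel, so $\Pi$ acts on $V^g\otimes W^h$ by the scalar
\[
\frac1{|G|}\sum_i\chi_i(1)\chi_i(gh^{-1})=\delta_{g,h}.
\]
Hence $p$ is the projection onto $\bigoplus_gV^g\otimes W^g$, and \eqref{p} shows
that $(V\otimes_sW)^g=V^g\otimes W^g$. This bundle has parity $|V|+|W|$, so
\[
(V\otimes_sW)_g
=V^{\omega^{|V|+|W|}g}\otimes W^{\omega^{|V|+|W|}g}
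=(V\otimes_f^\omega W)_g,
\]
naturally in $V$ and $W$. The fibrewise associator and symmetry are compatible with
the projections, so they are the canonical morphisms $\alpha$ and $\sigma$.
Finally, the trivial line bundle $U$ is the unit for $\otimes_f^\omega$, so
$U\cong U\otimes_s\I_s\cong\I_s$. A functor that is compatible with products and
associators, and preserves the unit up to isomorphism, is monoidal
\cite[\S2.4]{EGNO}.
\end{proof}

\end{document}
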